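\documentclass[onecolumn]{IEEEtran}

\usepackage{cite}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\dom}{dom}
\newcommand{\dotprod}[2]{\left\langle#1, #2\right\rangle}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bt}{\bar{\tau}}
\newcommand{\xs}{x^{\star}}

\begin{document}

\title{Tight Analysis of the Proximal Incremental Aggregated Gradient Method
for Every Delay Profile}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines, up to an absolute constant, the largest step-size and the
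best linear rate that the proximal incremental aggregated gradient method can
guarantee when different parts of the data are subject to different delays.
Existing guarantees are governed by the maximum delay times the sum of the
smoothness constants of the components. We replace this product with
$\Lambda=\max_t\,(t+1)\ell_t$, where $\ell_t$ is the joint smoothness constant
of the components whose gradients are at least $t$ iterations old, or the strong
convexity modulus $\mu$ if that is larger. Every step-size up to
$1/(128\Lambda)$ gives linear convergence, while for every profile $(\ell_t)$
there is a quadratic problem on which all step-sizes from $2/\Lambda$ upward
fail. The best convergence factor is $1-\Theta(\mu/\Lambda)$. The gain over
earlier rates can be of the order of the number of components, and the maximum
delay enters the iteration complexity only additively. The guarantee extends to
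Bregman distances, and a simple skipping rule attains it without prior knowledge
of the delays.
\end{abstract}

\section{Introduction}

\IEEEPARstart{L}{arge} learning problems are often solved on machines that run
at very different speeds. In the parameter server architecture, a master keeps
the decision vector and updates it with the latest gradients received from the
workers. It does not wait for the slow ones, in the hope that a few stragglers
will not dictate the pace of the whole computation.

We study this architecture for problems of the form
\begin{align*}
  \underset{x\in\mathbb{R}^d}{\text{minimize}}\quad \sum_{n=1}^{N} f_n(x)+h(x)\,,
\end{align*}
where each loss $f_n$ is convex and $L_n$-smooth, the total loss is
$\mu$-strongly convex, and $h$ is a convex regularizer that may encode
constraints. Write $L=\sum_n L_n$ and $Q=L/\mu$, and let $\bt$ bound the delays.
Aytekin, Feyzmahdavian and Johansson~\cite{AFJ} proved that the proximal
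incremental aggregated gradient (PIAG) method with step-size $\alpha$ satisfies
\begin{align}\label{eqn:afj}
  \norm{x_k-\xs}^2\le\frac{\norm{x_0-\xs}^2}{(1+\mu\alpha)^{k}}
  \qquad\text{whenever}\qquad
  \alpha\le\frac1\mu\bigg(\Big(1+\frac{1}{Q(\bt+1)}\Big)^{\frac1{\bt+1}}-1\bigg).
\end{align}
This gives accuracy $\epsilon$ in $\cO(Q(\bt+1)^2\log(1/\epsilon))$ iterations,
which was later improved to $\cO(Q(\bt+1)\log(1/\epsilon))$~\cite{VGO,FJ}. These
bounds treat every gradient as if it were as old as the oldest one. One slow
worker that holds a small part of the data makes them $\bt+1$ times worse, just
as if the master had waited for it.

This paper shows that a delay costs only in proportion to the curvature that it
affects. Under the assumptions of~\cite{AFJ}, we obtain the convergence factor
in~\eqref{eqn:afj} for all step-sizes up to $1/(128\Lambda)$, where $\Lambda$ is
defined in~\eqref{eqn:profile} below. The iteration complexity is
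$\cO\big((\Lambda/\mu)\log((\bt+1)/\epsilon)\big)$, and
\begin{align}\label{eqn:headline}
  \frac{\Lambda}{\mu}\le\min\Big\{Q(\tau_{\rm avg}+1)+\bt+1,\;
  \frac{L_F}{\mu}(\bt+1)\Big\}.
\end{align}
Here, $\tau_{\rm avg}$ bounds the $L_n$-weighted average of the delays across
components, and $L_F$ is the smoothness constant of the total loss, which can be
as small as $L/N$. A lower bound shows that $\Lambda$ is the right quantity for
every delay profile. A second upper bound, with small constants, covers the full
step-size ranges of~\cite{AFJ,FJ} on every problem instance. We also treat
unknown delays and general distance functions.

\subsection{Prior work}

The incremental aggregated gradient method is due to Blatt, Hero and
Gauchman~\cite{BHG}. G\"urb\"uzbalaban, Ozdaglar and Parrilo~\cite{GOP} gave an
explicit linear rate for smooth strongly convex problems. For the proximal
method, Vanli, G\"urb\"uzbalaban and Ozdaglar~\cite{VGO} obtained a complexity
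that is linear in both $Q$ and $\bt$. Feyzmahdavian and Johansson~\cite{FJ}
proved the same order under quadratic growth and for the larger range
$\alpha\le1/(L(2\bt+1))$. Their result is the closest to ours. Sun \emph{et
al.}~\cite{Sun} established convergence for $\alpha<1/(L(\bt+1/2))$, and the
recent analysis of Zhu, Heath and Mitra~\cite{ZHM} for the smooth case again
yields the product of a condition number and the maximum delay. For Bregman
distances, the step-sizes in~\cite{AFJ,ZDGP} decay at least quadratically
in~$\bt$.

Wu \emph{et al.}~\cite{Wu} adapt the step-size to the observed delays, and
Mishchenko, Iutzeler and Malick~\cite{MIM} modify the method so that the
step-size is independent of them. In both cases, the guaranteed progress is set
by the oldest information in use. Bounds in terms of average delays are known
for asynchronous stochastic gradient descent~\cite{Cohen,FJ}, and bounds in
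terms of the delay distribution are known for randomized coordinate
updates~\cite{HY}. Those methods use each stale gradient once, whereas PIAG
reuses it until it is replaced. For scalar delay differential equations,
stability conditions on $\sum_nL_n\tau_n$ are classical~\cite{Kri}, and our
Theorem~\ref{thm:sum} is of this type. The condition in our main theorem
involves a maximum in place of a sum and needs a different argument.

Momentum can improve the dependence on the condition number. For a single
function with a fixed delay, see the lower bound in~\cite{ASS} and the
accelerated method in~\cite{DREAM}. Our subject is the PIAG iteration itself,
and our optimality claims refer to this iteration with a constant step-size.

\section{Notation}

We write $\cN=\{1,\dots,N\}$, $F_{\cS}=\sum_{n\in\cS}f_n$ for
$\cS\subseteq\cN$, and $F=F_{\cN}$. The norm $\norm{\cdot}$ is Euclidean except
in Section~\ref{sec:bregman}, and $\norm{\cdot}_*$ is its dual. A function $f$
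is $M$-smooth if $\norm{\nabla f(x)-\nabla f(y)}_*\le M\norm{x-y}$ for all
$x,y$. For convex differentiable $f$, this is equivalent to
\begin{align}\label{eqn:smooth}
  f(y)\le f(x)+\dotprod{\nabla f(x)}{y-x}+\frac M2\norm{y-x}^2\quad\forall x,y\,;
\end{align}
see~\cite[Theorem~2.1.5]{Nes}. Given $\rho\ge1$ and a horizon $K\ge0$, we
measure a real sequence by
\begin{align*}
  |u|_\rho:=\Big(\sum_{k=0}^K\rho^ku_k^2\Big)^{1/2}.
\end{align*}
If $u_k=0$ for $k<0$, then the sequence delayed by $s\ge0$ steps satisfies
$|u_{\cdot-s}|_\rho\le\rho^{s/2}|u|_\rho$.

\section{Problem definition}

The problem is
\begin{align}\label{eqn:problem}
  \underset{x\in\mathbb{R}^d}{\text{minimize}}\quad P(x):=F(x)+h(x)\,.
\end{align}
Starting from $x_0\in\mathbb{R}^d$, the master performs the PIAG iteration
\begin{align}\label{eqn:piag}
  g_k=\sum_{n=1}^N\nabla f_n(x_{k-\tau_k^n})\,,\qquad
  x_{k+1}=\argmin_x\Big\{\dotprod{g_k}{x}+h(x)+\frac1{2\alpha}\norm{x-x_k}^2\Big\},
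\end{align}
where $\tau_k^n$ is the age of the stored gradient of $f_n$. Our assumptions are
the usual ones:
\begin{enumerate}[{A}1)]
  \item $F$ is $\mu$-strongly convex, with $\mu>0$.
  \item Each $f_n\colon\mathbb{R}^d\to\mathbb{R}$ is convex and $L_n$-smooth.
  \item $h$ is proper, closed and convex.
  \item The delays are integers with $0\le\tau_k^n\le\min\{k,\bt\}$.
\end{enumerate}
We denote the minimizer by $\xs$ and set $P^\star=P(\xs)$.

Let $L(\cS)$ be the smallest smoothness constant of $F_{\cS}$, and let
$L_F=L(\cN)\ge\mu$. Clearly, $L(\cS)\le\sum_{n\in\cS}L_n$. Removing convex
components preserves~\eqref{eqn:smooth}, so $L(\cS)\le L(\cS')$ whenever
$\cS\subseteq\cS'$.

\begin{definition}
\textup{Let $\cS_k(t)=\{n:\tau_k^n\ge t\}$. The \emph{delay profile}
$(\ell_0,\dots,\ell_{\bt})$ and the constant $\Lambda$ are
\begin{align}\label{eqn:profile}
  \ell_t:=\max\Big\{\mu,\;\max_{k\ge0}L(\cS_k(t))\Big\},\qquad
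  \Lambda:=\max_{0\le t\le\bt}\,(t+1)\,\ell_t\,.
\end{align}}
\end{definition}

Every instance of A1--A4 has a profile, and
$L\ge L_F=\ell_0\ge\dots\ge\ell_{\bt}\ge\mu$. The set of slow components may
change from one iteration to the next. With
$\tau_{\rm avg}:=\max_k\sum_nL_n\tau_k^n/L$, we have
\begin{align*}
  (t+1)L(\cS_k(t))\le\sum_{n\in\cS_k(t)}(\tau_k^n+1)L_n\le(\tau_{\rm avg}+1)L\,.
\end{align*}
Together with $\ell_t\le L_F$, this proves~\eqref{eqn:headline}. If only the
$L_n$ are known, one may use $\sum_{n\in\cS}L_n$ in place of $L(\cS)$
throughout. The convergence guarantees below then hold with the same proofs.

\section{Main result}

We begin with two lemmas. The first is a standard fact, which we will use as a
triangle inequality for linearization errors.

\begin{lemma}\label{lem:sqrt}
  Let $M>0$. If $G\colon\mathbb{R}^d\to[0,\infty)$ is convex and $M$-smooth,
  then $\sqrt{2G}$ is $\sqrt M$-Lipschitz.
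\end{lemma}

\begin{IEEEproof}
  Apply~\eqref{eqn:smooth} to $G$ and minimize the right-hand side over $y$.
  Since $G\ge0$, we get $\norm{\nabla G(x)}_*^2\le2MG(x)$. Substituting this
  back into~\eqref{eqn:smooth} gives
  $2G(y)\le\big(\sqrt{2G(x)}+\sqrt M\norm{y-x}\big)^2$.
\end{IEEEproof}

The second lemma concerns two coupled sequences indexed by time scales. In its
application, $e_j$ measures the error caused by gradients of age about $2^j$,
and $v_i$ measures how far the iterates move in $2^i$ steps. From now on,
\begin{align*}
  \gamma:=1/128\,,\qquad\theta:=1.008>\exp(\gamma)\,.
\end{align*}

\begin{lemma}\label{lem:seq}
  Let $R$, $e_0,\dots,e_J$ and $v_0,\dots,v_J$ be non-negative numbers, and put
  $E=\sum_{j=0}^Je_j^2$. Suppose that, for all $i,j\in\{0,\dots,J\}$,
  \begin{align}
    v_i^2&\le\theta\Big(R^2+\theta\gamma\,2^{i-J}(2R^2+4E)+\sum_{j<i}e_j^2
      +2\sqrt\gamma\,v_i\sum_{j\ge i}2^{(i-j)/2}e_j\Big),\label{eqn:v}\\
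    e_j&\le\sqrt{\theta\gamma}\,\Big(v_j+R+\frac1{\sqrt2}\sum_{i<j}(v_i+R)\Big).
      \label{eqn:e}
  \end{align}
  Then, $E\le12\cdot2^{2J/3}R^2$.
\end{lemma}

\begin{IEEEproof}
  Let $q=5/4$, $\bar v=\max_iq^{-i}v_i$ and $\bar e=0.34(\bar v+R)$. Since
  $\sum_{i<j}q^i\le4q^j$ and $\sqrt{\theta\gamma}\,(1+2\sqrt2)<0.34$,
  inequality~\eqref{eqn:e} gives $e_j\le\bar eq^j$. Summing geometric series,
  \begin{align*}
    \sum_{j<i}e_j^2\le\frac{16}9\bar e^2q^{2i},\qquad
    E\le\frac{25}9\bar e^2q^{2J},\qquad
    \sum_{j\ge i}2^{(i-j)/2}e_j\le\frac{\bar eq^i}{1-q/\sqrt2}\le8.62\,\bar eq^i.
  \end{align*}
  Moreover, $2^{i-J}q^{2J}\le q^{2i}$ because $q^2<2$. Choose $i$ with
  $v_i=\bar vq^i$ and divide~\eqref{eqn:v} by $q^{2i}$:
  \begin{align*}
    \bar v^2&\le\theta\Big((1+2\theta\gamma)R^2
      +\frac{16+100\,\theta\gamma}9\,\bar e^2+17.24\sqrt\gamma\,\bar v\bar e\Big)\\
    &\le1.03R^2+0.22(\bar v+R)^2+0.53\,\bar v(\bar v+R)\,.
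  \end{align*}
  If $\bar v>5R$, the last expression is at most $0.994\,\bar v^2$, which is a
  contradiction. Hence $\bar e\le2.04R$ and $E\le11.56\,q^{2J}R^2$. Finally,
  $q^2<2^{2/3}$.
\end{IEEEproof}

Our main theorem is the following.

\begin{theorem}\label{thm:main}
  Let A1--A4 hold, and let $0<\alpha\le1/(128\Lambda)$. Then, for all $k\ge0$,
  the iterates of~\eqref{eqn:piag} satisfy
  \begin{align*}
    \norm{x_k-\xs}^2\le25(\bt+1)^{2/3}
    \left(\frac1{1+\mu\alpha}\right)^k\norm{x_0-\xs}^2.
  \end{align*}
\end{theorem}

The analysis in~\cite{AFJ} bounds the displacement over $m$ iterations by the
sum of $m$ step lengths. We show that the errors from gradients younger than $m$
contribute only in proportion to $\sqrt m$. To do so, we compare the trajectory
with a shifted copy of itself, in the spirit of the doubling of variables for
nonlinear evolution equations~\cite{Kru,Kob}. We then bound the errors by
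displacements, using the dyadic chaining familiar from the Rademacher--Menshov
inequality. Summation with geometric weights is borrowed from~\cite{AFJ}.

\begin{IEEEproof}
  Fix $K\ge0$, and set
  \begin{align*}
    V(z,x)=\norm{z-x}^2,\quad R=\sqrt{V(\xs,x_0)},\quad p=2\alpha(P-P^\star),\quad
    \rho=1+\mu\alpha,\quad J=\lfloor\log_2(\bt+1)\rfloor.
  \end{align*}
  Since $\mu(\bt+1)\le\Lambda$, we have
  \begin{align}\label{eqn:rho}
    \rho-1\le\frac{\gamma}{\bt+1}\le\gamma2^{-J},\qquad\rho^{\bt+1}\le\theta\,.
  \end{align}
  For $\cS\subseteq\cN$, define $\phi_{k,\cS}\ge0$ by
  \begin{align*}
    \phi_{k,\cS}(x)^2=2\alpha\sum_{n\in\cS}\Big(f_n(x)-f_n(x_{k-\tau_k^n})
      -\dotprod{\nabla f_n(x_{k-\tau_k^n})}{x-x_{k-\tau_k^n}}\Big).
  \end{align*}
  Each summand is non-negative by convexity. We abbreviate
  $\phi_k=\phi_{k,\cN}$. Partition the components by age into
  \begin{align*}
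    \cN_{k,j}=\{n:2^j\le\tau_k^n+1<2^{j+1}\},\qquad j=0,\dots,J.
  \end{align*}
  If $\cS\subseteq\cN_{k,j}$, then
  $\alpha L(\cS)\le\alpha\ell_{2^j-1}\le\gamma2^{-j}$, and Lemma~\ref{lem:sqrt}
  yields
  \begin{align}\label{eqn:lip}
    |\phi_{k,\cS}(x)-\phi_{k,\cS}(z)|\le\sqrt{\gamma2^{-j}}\,\norm{x-z}
    \quad\forall x,z.
  \end{align}
  Finally, let
  \begin{align*}
    \varepsilon_{k,j}=\phi_{k,\cN_{k,j}}(x_{k+1}),\qquad
    e_j=|\varepsilon_{\cdot,j}|_\rho,\qquad
    E=\sum_{j=0}^Je_j^2=\sum_{k=0}^K\rho^k\phi_k(x_{k+1})^2,\qquad
    \Pi=\sum_{k=0}^K\rho^kp(x_{k+1}).
  \end{align*}

  \emph{Step 1: reduction to a bound on $E$.}
  The function $p-\phi_k^2$ differs from $2\alpha(\dotprod{g_k}{\cdot}+h)$ by a
  constant. It is therefore convex, and $x_{k+1}$ minimizes
  $p-\phi_k^2+V(\cdot,x_k)$. At any $z\in\dom h$, the latter function exceeds
  its minimum by at least $V(z,x_{k+1})$. Dropping $V(x_{k+1},x_k)\ge0$, we
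  obtain
  \begin{align}\label{eqn:basic}
    V(z,x_{k+1})+p(x_{k+1})\le V(z,x_k)+p(z)+\phi_k(x_{k+1})^2-\phi_k(z)^2.
  \end{align}
  Strong convexity gives $p(x)\ge\mu\alpha\norm{x-\xs}^2$. The function
  $\phi_k^2$ is non-negative and $2\mu\alpha$-strongly convex, so expanding it
  around $(x+\xs)/2$ gives
  $\phi_k(x)^2+\phi_k(\xs)^2\ge\frac{\mu\alpha}2\norm{x-\xs}^2$. Consequently,
  \begin{align}\label{eqn:growth}
    \tfrac12p(x)+\phi_k(x)^2+\phi_k(\xs)^2\ge\mu\alpha\norm{x-\xs}^2
    \ge(\rho-1)V(\xs,x)\,.
  \end{align}
  Combining~\eqref{eqn:growth} at $x=x_{k+1}$ with~\eqref{eqn:basic} at $z=\xs$,
  \begin{align*}
    \rho V(\xs,x_{k+1})+\tfrac12p(x_{k+1})\le V(\xs,x_k)+2\phi_k(x_{k+1})^2.
  \end{align*}
  We multiply by $\rho^k$ and sum over $k=0,\dots,K$:
  \begin{align}\label{eqn:reduction}
    \rho^{K+1}V(\xs,x_{K+1})+\tfrac12\Pi\le R^2+2E\,.
  \end{align}

  \emph{Step 2: displacements in terms of errors.}
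  Let $z_k=x_k$ for $k\ge1$ and $z_k=\xs$ for $k\le0$. All these points lie in
  $\dom h$. Define
  \begin{align*}
    W_m=\Big(\sum_{k=0}^K\rho^kV(z_{k+1-m},x_{k+1})\Big)^{1/2},\qquad
    v_i=2^{-i/2}\max_{0\le m\le2^i}W_m\,,
  \end{align*}
  and note that $W_0=0$. Fix $0\le i\le J$ and $1\le m\le2^i$. We split the last
  two terms of~\eqref{eqn:basic} over the classes $\cN_{k,j}$. For $j<i$, we
  drop the negative term. For $j\ge i$, we use $a^2-b^2\le2a(a-b)$
  and~\eqref{eqn:lip}. This gives
  \begin{align}\label{eqn:split}
    \phi_k(x_{k+1})^2-\phi_k(z)^2\le\sum_{j<i}\varepsilon_{k,j}^2
    +2\norm{x_{k+1}-z}\sum_{j\ge i}\sqrt{\gamma2^{-j}}\,\varepsilon_{k,j}\,.
  \end{align}
  Since $z_{1-m}=\xs$, $p\ge0$ and $p(\xs)=0$, shifting the summation index
  shows that
  \begin{align*}
    \sum_{k=0}^K\rho^kV(z_{k+1-m},x_k)\le R^2+\rho W_{m-1}^2\,,\qquad
    \sum_{k=0}^K\rho^kp(z_{k+1-m})\le\rho^m\Pi\,.
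  \end{align*}
  Now take $z=z_{k+1-m}$ in~\eqref{eqn:basic} and~\eqref{eqn:split}, multiply by
  $\rho^k$, and sum. By the Cauchy--Schwarz inequality,
  \begin{align*}
    W_m^2\le\rho W_{m-1}^2+R^2+(\rho^m-1)\Pi+\sum_{j<i}e_j^2
      +2W_m\sum_{j\ge i}\sqrt{\gamma2^{-j}}\,e_j\,.
  \end{align*}
  The objective values have almost cancelled: by~\eqref{eqn:rho},
  $\rho^m-1\le m(\rho-1)\rho^{m}\le\theta\gamma2^{i-J}$. Also,
  $\Pi\le2R^2+4E$ by~\eqref{eqn:reduction}, and $W_m\le2^{i/2}v_i$. Hence,
  $W_m^2\le\rho W_{m-1}^2+B_i$, where $\theta B_i$ is the right-hand side
  of~\eqref{eqn:v}. Iterating from $W_0=0$ gives
  $W_m^2\le m\rho^mB_i\le2^i\theta B_i$ for all $m\le2^i$. This
  proves~\eqref{eqn:v}.

  \emph{Step 3: errors in terms of displacements.}
  Let $\Delta_{k,m}=\norm{x_{k+1}-x_{k+1-m}}$ for $k\ge m-1$, and
  $\Delta_{k,m}=0$ for $k<m-1$. For $k\ge m$, we have
  $\Delta_{k,m}=\norm{x_{k+1}-z_{k+1-m}}$, while
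  $\Delta_{m-1,m}\le\norm{x_m-z_0}+R$. Thus,
  $|\Delta_{\cdot,m}|_\rho\le W_m+\rho^{m/2}R$. With~\eqref{eqn:rho}, it follows
  that
  \begin{align}\label{eqn:shift}
    |\Delta_{\cdot-s,2^i}|_\rho\le\sqrt\theta\,2^{i/2}(v_i+R)
    \qquad\text{if } s\ge0 \text{ and } s+2^i\le\bt+1\,.
  \end{align}

  Fix $k$ and $j$. For $0\le i\le j$, let $I_i$ be the set of multiples $s$ of
  $2^i$ with $2^j\le s<2^{j+1}$ and $s\le\min\{k,\bt\}+1$. The blocks
  \begin{align*}
    \mathcal{B}(i,s)=\{n:s\le\tau_k^n+1<s+2^i\},\qquad s\in I_i,
  \end{align*}
  partition $\cN_{k,j}$. Put
  \begin{align*}
    A_i=\Big(\sum_{s\in I_i}\phi_{k,\mathcal{B}(i,s)}(x_{k+1-s})^2\Big)^{1/2}.
  \end{align*}
  Every component in $\mathcal{B}(0,s)$ is linearized at $x_{k+1-s}$, so
  $A_0=0$. For $i<j$ and $s\in I_i$, let $s'\in\{s,s-2^i\}$ be $s$ rounded down
  to a multiple of $2^{i+1}$. Then $s'\in I_{i+1}$ and
  $\mathcal{B}(i,s)\subseteq\mathcal{B}(i+1,s')$. Since $\phi_{k,\cS}^2$ is
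  additive in $\cS$, inequality~\eqref{eqn:lip} and Minkowski's inequality give
  \begin{align*}
    A_{i+1}=\Big(\sum_{s\in I_i}\phi_{k,\mathcal{B}(i,s)}(x_{k+1-s'})^2\Big)^{1/2}
    \le A_i+\sqrt{\gamma2^{-j}}\Big(\sum_{s'\in T_i}\Delta_{k-s',2^i}^2\Big)^{1/2}.
  \end{align*}
  Here, $T_i$ is the set of multiples $s'$ of $2^{i+1}$ in $[2^j,2^{j+1})$ with
  $s'+2^i\le\bt+1$. It does not depend on $k$ and has at most $2^{j-i-1}$
  elements. If $\cN_{k,j}$ is non-empty, then $I_j=\{2^j\}$,
  and~\eqref{eqn:lip} gives
  $\varepsilon_{k,j}\le A_j+\sqrt{\gamma2^{-j}}\,\Delta_{k,2^j}$. Otherwise,
  $\varepsilon_{k,j}=0$. In both cases,
  \begin{align*}
    \varepsilon_{k,j}\le\sqrt{\gamma2^{-j}}\bigg(\Delta_{k,2^j}
      +\sum_{i<j}\Big(\sum_{s'\in T_i}\Delta_{k-s',2^i}^2\Big)^{1/2}\bigg).
  \end{align*}
  We take $|\cdot|_\rho$ of both sides and use the triangle inequality
  and~\eqref{eqn:shift}:
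  \begin{align*}
    e_j\le\sqrt{\theta\gamma2^{-j}}\Big(2^{j/2}(v_j+R)
      +\sum_{i<j}2^{(j-i-1)/2}\,2^{i/2}(v_i+R)\Big).
  \end{align*}
  This is~\eqref{eqn:e}.

  Lemma~\ref{lem:seq} now gives $E\le12(\bt+1)^{2/3}R^2$, so the right-hand side
  of~\eqref{eqn:reduction} is at most $25(\bt+1)^{2/3}R^2$. Since $K\ge0$ was
  arbitrary and the case $k=0$ is trivial, the theorem follows.
\end{IEEEproof}

Neither the step-size range nor the exponent of the rate can be improved by more
than an absolute constant, whatever the profile is. To show this, we use
periodic delays as in~\cite[Example~1]{Wu}.

\begin{theorem}\label{thm:lower}
  Let $\ell_0\ge\dots\ge\ell_{\bt}\ge\mu>0$ be given. There are a quadratic
  problem with $h=0$, a delay sequence and an initial point that satisfy A1--A4,
  have exactly this profile, and behave as follows. If $\alpha\ge2/\Lambda$, the
  iterates do not converge to $\xs$. If $0<\alpha<2/\Lambda$ and $\Lambda>2\mu$,
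  then
  \begin{align*}
    \norm{x_k-\xs}^2\ge\frac12\Big(1-\frac{2\mu}\Lambda\Big)^{2k}\norm{x_0-\xs}^2
    \quad\forall k\ge0.
  \end{align*}
\end{theorem}

\begin{IEEEproof}
  Index both coordinates and components by $0,\dots,\bt+1$. For $n\le\bt$, let
  $f_n(x)=\frac{\ell_n}2(x^{(n)})^2$ and $\tau_k^n=k\bmod(n+1)$. Let
  $f_{\bt+1}(x)=\frac\mu2(x^{(\bt+1)})^2$ have no delay. Then $\xs=0$, and
  $L(\cS_k(t))\le\ell_t$ with equality at $k=t$. Choose $t$ with
  $(t+1)\ell_t=\Lambda$. Let the coordinates $t$ and $\bt+1$ of $x_0$ be one and
  the others zero. Then,
  \begin{align*}
    x^{(t)}_{m(t+1)}=(1-\alpha\Lambda)^m,\qquad x_k^{(\bt+1)}=(1-\mu\alpha)^k.
  \end{align*}
  The first identity proves the first claim, and the second proves the other.
\end{IEEEproof}

When the profile is nearly flat, the constant $128$ is wasteful. A shorter
argument gives small constants in terms of $\Sigma:=\sum_{t=0}^{\bt}\ell_t$,
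which satisfies $\Lambda\le\Sigma\le\Lambda(1+\ln(\bt+1))$.

\begin{theorem}\label{thm:sum}
  Let A1--A4 hold and $x_0\in\dom h$. Suppose that $\alpha>0$ satisfies
  \begin{align}\label{eqn:sumcond}
    \alpha\sum_{t=0}^{\bt}\ell_t(1+\mu\alpha)^{t/2}\le1\,,
  \end{align}
  which is the case whenever $\alpha\le4/(5\Sigma)$. Then, for all $k\ge0$,
  \begin{align*}
    \frac\mu2\norm{x_k-\xs}^2\le P(x_k)-P^\star
    \le\left(\frac1{1+\mu\alpha}\right)^k\big(P(x_0)-P^\star\big).
  \end{align*}
\end{theorem}

\begin{IEEEproof}
  Keep $\rho$ and $p$ as above. Let $\delta_k=\norm{x_{k+1}-x_k}$, with
  $\delta_k=0$ for $k<0$, and let $b_k=\norm{\nabla F(x_{k+1})-g_k}$. Grouping
  the gradient error by iteration, we have
  \begin{align*}
    \nabla F(x_{k+1})-g_k=\sum_{t=0}^{\min\{k,\bt\}}
    \Big(\nabla F_{\cS_k(t)}(x_{k+1-t})-\nabla F_{\cS_k(t)}(x_{k-t})\Big).
  \end{align*}
  Hence $b_k\le\sum_t\ell_t\delta_{k-t}$, and~\eqref{eqn:sumcond} implies that
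  $\alpha|b|_\rho\le|\delta|_\rho$ for every horizon $K$.

  By the optimality condition for~\eqref{eqn:piag}, the vector
  $\xi=\nabla F(x_{k+1})-g_k-(x_{k+1}-x_k)/\alpha$ belongs to
  $\partial P(x_{k+1})$. Therefore,
  \begin{align*}
    p(x_{k+1})-p(x_k)\le2\alpha\dotprod{\xi}{x_{k+1}-x_k}
    =\alpha^2b_k^2-\delta_k^2-\alpha^2\norm{\xi}^2.
  \end{align*}
  Strong convexity gives $\norm\xi^2\ge2\mu(P(x_{k+1})-P^\star)$, so
  $\rho\,p(x_{k+1})\le p(x_k)+\alpha^2b_k^2-\delta_k^2$. Multiplying by $\rho^k$
  and summing yields $\rho^{K+1}p(x_{K+1})\le p(x_0)$. The bound on the distance
  follows from strong convexity.

  Finally, if $\alpha\Sigma\le4/5$, then $\mu\alpha\le0.8/(\bt+1)$. As $\ell_t$
  is non-increasing and $\rho^{t/2}$ is increasing, Chebyshev's sum inequality
  gives
  \begin{align*}
    \alpha\sum_{t=0}^{\bt}\ell_t\rho^{t/2}
    \le\frac{\alpha\Sigma}{\bt+1}\sum_{t=0}^{\bt}\rho^{t/2}
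    \le\frac45\int_0^1\exp(0.4u)\,du<1\,,
  \end{align*}
  so~\eqref{eqn:sumcond} holds.
\end{IEEEproof}

\begin{remark}
  For $\bt=0$, condition~\eqref{eqn:sumcond} is the classical $\alpha\le1/L_F$.
  For $\bt\ge1$, we have $4/(5\Sigma)\ge4/(5L(\bt+1))>1/(L(2\bt+1))$.
  Theorem~\ref{thm:sum} thus covers every step-size allowed in~\cite{AFJ,FJ}.
  In the extreme case $\ell_t\equiv L$, the gain over~\cite{FJ} is only a
  constant factor, and Theorem~\ref{thm:lower} shows that no more is possible.
\end{remark}

\begin{remark}
  The factor $25(\bt+1)^{2/3}$ in Theorem~\ref{thm:main} enters the iteration
  complexity only through its logarithm. It cannot be replaced by an absolute
  constant. Take $d=1$, $x_0=1$ and $\alpha=1/128$, and let $h$ be the indicator
  of $(-\infty,0]$. Use one undelayed component $\mu x^2/2$, and components
  $2^{-j-2}\max\{x,0\}^2$ with delays $\min\{k,2^j-1\}$ for $j=1,\dots,J$. For
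  $\mu\le2^{-J}$, we have $\Lambda\le1$ and $x_1=0$. As $\mu\to0$, the iterate
  $x_{2^J}$ tends to $-\alpha\sum_j(2^j-1)2^{-j-1}\le-\alpha J/4$, while
  $\xs=0$. The factor must therefore grow at least like $\log^2\bt$.
\end{remark}

\section{Proximal incremental aggregated gradient with unknown delays}

The master does not need to know the profile in advance. It can use the
delay-free step-size $\alpha=1/(128L_F)$ and skip an update when too much
curvature is stale. Skipped updates also occur in the policies of~\cite{Wu}, but
the test below is different.

Let $M_k$ be the number of updates performed in iterations $0,\dots,k-1$. Then
$\sigma_k^n=M_k-M_{k-\tau_k^n}$ is the age of the $n$th gradient counted in
performed updates, and it can be read from a time stamp. At iteration $k$, the
master performs~\eqref{eqn:piag} if
\begin{align}\label{eqn:test}
  (s+1)\max\big\{\mu,\,L(\{n:\sigma_k^n\ge s\})\big\}\le L_F
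  \qquad\text{for all } 1\le s\le\max_n\sigma_k^n\,,
\end{align}
and it sets $x_{k+1}=x_k$ otherwise.

\begin{corollary}\label{cor:adaptive}
  Let A1--A4 hold, and let $\Lambda$ be given by~\eqref{eqn:profile} for the
  delays $\tau_k^n$. Then, for all $k\ge0$, the method with
  rule~\eqref{eqn:test} satisfies
  \begin{align*}
    \norm{x_k-\xs}^2\le25(\bt+1)^{2/3}
    \exp\Big(-\frac{\mu k}{258\Lambda}\Big)\norm{x_0-\xs}^2.
  \end{align*}
\end{corollary}

\begin{IEEEproof}
  The test is passed when all $\sigma_k^n$ vanish. This happens at $k=0$ and
  after any $\bt$ consecutive skips, so updates are performed at infinitely many
  iterations $0=u_0<u_1<\cdots$. The sequence $(x_{u_m})_m$ is a run
  of~\eqref{eqn:piag} with delays $\sigma_{u_m}^n\le\min\{m,\bt\}$. Take the
  largest of these as its delay bound. By~\eqref{eqn:test}, the
  constant~\eqref{eqn:profile} of this run is $L_F$, and Theorem~\ref{thm:main}
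  gives
  \begin{align}\label{eqn:performed}
    \norm{x_k-\xs}^2\le25(\bt+1)^{2/3}(1+\mu\alpha)^{-M_k}\norm{x_0-\xs}^2.
  \end{align}

  We claim that for every $m\ge1$, there is an $s\in\{1,\dots,m\}$ with
  $u_m-u_{m-s}\le2s\Lambda/L_F$. If $u_m=u_{m-1}+1$, take $s=1$. Otherwise,
  \eqref{eqn:test} fails at $k=u_m-1$ for some $s\le M_k=m$. With
  $t=k-u_{m-s}$, we have $\{n:\sigma_k^n\ge s\}=\cS_k(t)$. This set is
  non-empty, so $t\le\bt$ and
  \begin{align*}
    L_F<(s+1)\ell_t\le\frac{2s\Lambda}{t+1}=\frac{2s\Lambda}{u_m-u_{m-s}}\,.
  \end{align*}
  This proves the claim. By induction, $u_m\le2m\Lambda/L_F$. Since
  $u_{M_k}\ge k$, we get $M_k\ge kL_F/(2\Lambda)$. It remains to insert this and
  $\ln(1+\mu\alpha)\ge\mu/(129L_F)$ into~\eqref{eqn:performed}.
\end{IEEEproof}

\begin{remark}
  The policies in~\cite{Wu} obey
  $\alpha_k\le\max\{0,\,1/L-\sum_{i=k-\tau_k}^{k-1}\alpha_i\}$, where
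  $\tau_k=\max_n\tau_k^n$, and their rates are governed by the sum of the
  step-sizes. On every delay sequence, rule~\eqref{eqn:test} accumulates at
  least $L/(128L_F)$ times that sum. Indeed, let $k_0=0$ and
  $k_{i+1}=\min\{k:k-\tau_k>k_i\}$. Such a policy accumulates at most $1/L$ on
  each interval $[k_i,k_{i+1})$. Rule~\eqref{eqn:test} performs an update at
  $k_0$, and at least one in each $(k_i,k_{i+1}]$, because all
  $\sigma_{k_{i+1}}^n$ vanish if none is performed strictly between $k_i$ and
  $k_{i+1}$.
\end{remark}

\section{Proximal incremental aggregated gradient with general distance functions}
\label{sec:bregman}

Let $\norm\cdot$ now be any norm, and let A1, A2 and the profile refer to this
norm. For a continuously differentiable $\omega\colon\mathbb{R}^d\to\mathbb{R}$,
put $D_\omega(z,x)=\omega(z)-\omega(x)-\dotprod{\nabla\omega(x)}{z-x}$. As
in~\cite{AFJ}, assume that there are constants $0<\mu_\omega\le L_\omega$ with
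\begin{align}\label{eqn:breg}
  \frac{\mu_\omega}2\norm{z-x}^2\le D_\omega(z,x)\le\frac{L_\omega}2\norm{z-x}^2
  \quad\forall x,z.
\end{align}

\begin{corollary}
  Let A1--A4 and~\eqref{eqn:breg} hold, and consider the iteration
  \begin{align*}
    x_{k+1}=\argmin_x\Big\{\dotprod{g_k}{x}+h(x)+\frac1\alpha D_\omega(x,x_k)\Big\}.
  \end{align*}
  If $0<\alpha\le\mu_\omega/(128\Lambda)$, then, for all $k\ge0$,
  \begin{align*}
    D_\omega(\xs,x_k)\le25(\bt+1)^{2/3}
    \left(\frac{L_\omega}{L_\omega+\mu\alpha}\right)^kD_\omega(\xs,x_0)\,.
  \end{align*}
\end{corollary}

\begin{IEEEproof}
  Dividing $\omega$ and $\alpha$ by $\mu_\omega$ changes neither the iterates
  nor the claim, so let $\mu_\omega=1$. We repeat the proof of
  Theorem~\ref{thm:main} with $V=2D_\omega$ and $\rho=1+\mu\alpha/L_\omega$.
  The bounds~\eqref{eqn:rho} persist because $L_\omega\ge1$, and
  Lemma~\ref{lem:sqrt} holds in any norm. If $\psi$ is convex and $x_{k+1}$
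  minimizes $\psi+V(\cdot,x_k)$, then
  $2(\nabla\omega(x_k)-\nabla\omega(x_{k+1}))\in\partial\psi(x_{k+1})$. The
  corresponding subgradient inequality reads
  \begin{align*}
    \psi(z)+V(z,x_k)\ge\psi(x_{k+1})+V(x_{k+1},x_k)+V(z,x_{k+1})\,,
  \end{align*}
  which gives~\eqref{eqn:basic}. The last inequality in~\eqref{eqn:growth}
  follows from the upper bound in~\eqref{eqn:breg}. The only other properties of
  $V$ that the proof uses are $V(x,x)=0$ and $\norm{z-x}^2\le V(z,x)$.
\end{IEEEproof}

Even for a flat profile, this reduces the quadratic dependence on $\bt$
in~\cite[Corollary~1]{AFJ} to a linear one.

\section{Examples}

We evaluate the bounds in closed form for two settings, one for each term
in~\eqref{eqn:headline}.

\subsection{Components that act in different directions}

In the toy problem of~\cite{AFJ}, each $f_n$ is a separable quadratic in at most
three neighboring coordinates, and $L=N+1$. The Hessian of $F$ is
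$\operatorname{diag}(3,\dots,3,2)$, so $L_F=3$ and $\mu=2$. For $N=100$ and
$\bt=4$, the bound~\eqref{eqn:afj} allows $\alpha\approx4.0\cdot10^{-4}$, with
convergence factor $0.9992$. The range in~\cite{FJ} ends at
$1.1\cdot10^{-3}$. Theorem~\ref{thm:sum} allows
$\alpha=4/75\approx5.3\cdot10^{-2}$, with factor $0.904$, for every $N$.

More generally, suppose that the gradients are refreshed one at a time in cyclic
order, so that $\bt=N-1$ and $\Sigma\le NL_F$. By Theorem~\ref{thm:sum},
$\cO((L_F/\mu)\log(1/\epsilon))$ passes through the data suffice. This is the
classical bound for the full proximal gradient method, whereas~\cite{VGO,FJ}
give $\cO((L/\mu)\log(1/\epsilon))$ passes. For least squares with data matrix
$A$ and one row per component, $L_F$ is the largest eigenvalue of $A^\top A$ and
$L$ is its trace.

\subsection{Workers with heavy-tailed delays}

Let $L_n=L/N$, and suppose that the $n$th slowest component satisfies
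$\tau_k^n+1\le N/n$, so that $\bt=N-1$. At most $N/(t+1)$ components have a
delay of $t$ or more. Hence, $\Lambda\le\max\{L,N\mu\}$, and
Theorem~\ref{thm:main} gives the complexity $\cO((Q+N)\log(N/\epsilon))$. The
bound from~\cite{VGO,FJ} is $\cO(QN\log(1/\epsilon))$. When $Q\ge N$, the
step-size $1/(128L)$ is admissible, however large $N$ is. In this example,
$\Sigma/L$ and $\tau_{\rm avg}$ can both be of order $\log N$, so this conclusion
follows neither from Theorem~\ref{thm:sum} nor from a condition on the average
delay.

\section{Discussions and conclusion}

We have shown that a single quantity, $\Lambda=\max_t(t+1)\ell_t$, determines
both the stable step-sizes and the best worst-case linear rate of PIAG, up to
absolute constants. Each level of staleness imposes its own necessary condition
on the step-size. Meeting all of these conditions with a fixed margin is
sufficient, no matter how many levels are present. The same rate is available
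without knowledge of the delays, and the analysis carries over to general
distance functions. Two gaps remain: the sharp constant in the step-size
condition lies between $1/128$ and $2$, and the optimal transient factor lies
between the orders $\log^2\bt$ and $\bt^{2/3}$.

\end{document}
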